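\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Linearizable characteristic webs: three-component systems and systems without Riemann invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Agafonov, Ferapontov and Novikov that a three-component system in Riemann invariants whose characteristic web is linearizable on every solution is reciprocally related to three uncoupled Hopf equations. The conjecture is a special case of a theorem that needs no Riemann invariants: for any strictly hyperbolic system $u_t=v(u)u_x$, three or more characteristic families form a linearizable web on every solution if and only if one reciprocal transformation straightens them on all solutions at once. The theorem extends to hyperbolic conservation laws with speeds of constant multiplicity, and can fail for non-conservative systems with multiple speeds. The results are local, and the proofs use no computer algebra.
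\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the characteristics of quasilinear systems
\begin{equation}\label{sys}
u_t=v(u)u_x,
\end{equation}
where $u$ ranges over a domain $U\subset\mathbb R^n$ and $v$ is an $n\times n$ matrix. All objects are real, $C^\infty$ and local. We begin with the notions that enter the results.

\medskip
\noindent{\bf Hyperbolicity}. We call system (\ref{sys}) {\it hyperbolic} if $v$ has a smooth frame of eigenvectors $r_1,\dots,r_n$, and any two of the corresponding eigenvalues $\lambda^1,\dots,\lambda^n$ (the characteristic speeds) are either identically equal or everywhere distinct. It is {\it strictly hyperbolic} if all speeds are distinct. We regard the $r_k$ as vector fields on $U$, denote the dual coframe by $\ell^k$, and set
$$
a_{ik}=\frac{r_k\lambda^i}{\lambda^k-\lambda^i}\qquad(\lambda^k\ne\lambda^i).
$$
The $i$-th field is {\it genuinely nonlinear} if $r_i\lambda^i$ vanishes nowhere, and {\it linearly degenerate} if $r_i\lambda^i\equiv0$. There is no summation over repeated indices.

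\medskip
\noindent{\bf Riemann invariants}. If one can take $\ell^i=dR^i$ for all $i$, the system becomes
\begin{equation}\label{diag}
R^i_t=\lambda^i(R)R^i_x .
\end{equation}
For $n\ge3$ this is a strong restriction. A strictly hyperbolic system (\ref{diag}) is {\it semi-Hamiltonian} \cite{Tsar} if $\partial_ka_{ij}=\partial_ja_{ik}$ for distinct $i,j,k$. An example is a system of uncoupled {\it Hopf equations}, $R^i_t=f^i(R^i)R^i_x$, where constant $f^i$ are allowed.

\medskip
\noindent{\bf Reciprocal transformations}. Let $A,B,M,N$ be functions of $u$ such that $AN-BM\ne0$, $M-\lambda^kN\ne0$ and
\begin{equation}\label{cons}
r_kA=\lambda^kr_kB,\qquad r_kM=\lambda^kr_kN,\qquad k=1,\dots,n.
\end{equation}
On every solution the forms $d\tilde x=Adt+Bdx$ and $d\tilde t=Mdt+Ndx$ are closed, so they define new independent variables. In these variables the system again has the form (\ref{sys}), with the same eigenvectors and with speeds
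\begin{equation}\label{newspeed}
\tilde\lambda^i=\frac{\lambda^iB-A}{M-\lambda^iN}.
\end{equation}
The semi-Hamiltonian property is invariant under such transformations \cite{Fer1}.

\medskip
\noindent{\bf Characteristic webs}. On a solution, the characteristics of the $i$-th family are the integral curves of $V_i=\partial_t-\lambda^i\partial_x$. Throughout, $I\subset\{1,\dots,n\}$ is a set of at least three indices with pairwise distinct speeds, and $\mathcal W_I$ is the web formed by the families $i\in I$. For a strictly hyperbolic system and $I=\{1,\dots,n\}$ this is {\it the} characteristic web.

\medskip
\noindent{\bf Linearizable webs}. A web is {\it linearizable} if near each point some diffeomorphism takes all its leaves to straight lines. It is {\it parallelizable} if the lines of each family can be made parallel; for 3-webs one also says {\it hexagonal} \cite{BB}. Systems with parallelizable characteristic webs were described by Ferapontov \cite{Fer2,Fer3}. For linearizable webs the closest earlier result is the following.

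\begin{theorem}[Agafonov, Ferapontov, Novikov \cite{AFN}]\label{old}
Let $n\ge4$. A strictly hyperbolic system (\ref{diag}) has a linearizable characteristic web on every solution if and only if it is reciprocally related to $n$ uncoupled Hopf equations.
\end{theorem}

\noindent The case $n=3$ was left in \cite{AFN} as a conjecture. The obstacle is that four foliations determine the only possible linearizing projective structure, whereas three leave one function free. Eliminating this function produces conditions of very high order and size \cite{GMS,GL}.

\medskip

Our aim is to prove this conjecture (Corollary \ref{conj}) and to remove the assumption of Riemann invariants for all $n\ge3$ (Theorem \ref{main}). In particular, a genuinely nonlinear strictly hyperbolic system with linearizable characteristic webs {\it automatically} has Riemann invariants. Section \ref{multiple} shows how far strict hyperbolicity can be relaxed.

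The idea is not to eliminate the free function at all. For a non-hexagonal web it is a root of a polynomial whose coefficients are web invariants. On a generic solution it is therefore a function of finitely many derivatives of $u$. The principal part of the linearizability equations then forces it to be of first order, and determines it.

\section{Linearizability of planar webs}

Write $\lambda=-dx/dt$ for a curve in the $(t,x)$-plane. The geodesics of a torsion-free connection satisfy an equation
$$
\frac{d\lambda}{dt}=C(\lambda),\qquad C(\lambda)=E\lambda^3+3F\lambda^2+3G\lambda+H,
$$
with coefficients depending on $t,x$. We call the cubic $C$ {\it flat} if its solutions can locally be mapped to straight lines. Such a map is unique up to projective transformations. The integral curves of the fields $V_i$ are among the solutions exactly when
\begin{equation}\label{geod}
C(\lambda^i)=V_i(\lambda^i)\quad\mbox{for all $i$ in the web}.
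\end{equation}
Thus the linearizations of a web, modulo projective transformations, are the flat cubics satisfying (\ref{geod}). We use two classical forms of the flatness criterion.

\begin{theorem}\label{crit}
{\rm (i) (Lie, Liouville \cite{Lio}; for webs see \cite{Hen,AFN}.)} A cubic $C$ is flat if and only if $L[C]=(L_1,L_2)$ vanishes, where
$$
\begin{array}{l}
L_1=F_{tt}+2G_{tx}+H_{xx}+2HE_t+EH_t+3(FH)_x-3GF_t-6GG_x,\\[3pt]
L_2=E_{tt}+2F_{tx}+G_{xx}+2EH_x+HE_x+3(EG)_t-3FG_x-6FF_t.
\end{array}
$$
{\rm (ii) (Weyl; see \cite{Eis}.)} Let $C$ describe the geodesics of the torsion-free connection
\begin{equation}\label{conn}
\nabla\partial_t=\omega_{11}\partial_t+\omega_{12}\partial_x,\qquad
\nabla\partial_x=\omega_{21}\partial_t+\omega_{22}\partial_x,
\end{equation}
with curvature $d\omega_{ab}-\sum_c\omega_{ac}\wedge\omega_{cb}=\rho_{ab}\,dt\wedge dx$. Put
$$
\pi_1=3\rho_{12}\,dt+(\rho_{22}-2\rho_{11})\,dx,\qquad
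\pi_2=(2\rho_{22}-\rho_{11})\,dt-3\rho_{21}\,dx.
$$
Then $C$ is flat if and only if
\begin{equation}\label{cotton}
d\pi_a=\omega_{a1}\wedge\pi_1+\omega_{a2}\wedge\pi_2,\qquad a=1,2.
\end{equation}
\end{theorem}

\noindent Condition (\ref{cotton}) is the Codazzi equation for the tensor $2\,{\rm Ric}+{\rm Ric}^T$. Note that $\pi_1=\pi_2=0$ only if all $\rho_{ab}$ vanish.

\medskip

Now consider a 3-web. Choose nonvanishing vector fields $X_1,X_2,X_3$ tangent to its foliations with $X_1+X_2+X_3=0$, and define a 1-form $\gamma$ and a function $K$ by
$$
[X_1,X_2]=\gamma(X_1)X_2-\gamma(X_2)X_1,\qquad K=-d\gamma(X_1,X_2).
$$
The Chern connection, $\nabla^0X_i=\gamma\otimes X_i$, is torsion-free, and the leaves are its geodesics. Its curvature vanishes exactly when the Blaschke curvature $K$ does, that is, when the web is hexagonal.

Let $\beta$ be the symmetric tensor with $\beta(X_1,X_1)=X_1$, $\beta(X_2,X_2)=X_2$, $\beta(X_1,X_2)=0$. For a function $s$, let $C^s$ be the cubic of the connection $\nabla^0+s\beta$. Then $C^s=C^0+s\Pi$, where $\Pi$ is a nonzero cubic vanishing at the three web directions. Hence every cubic satisfying (\ref{geod}) equals $C^s$ for a unique $s$.

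A quantity $f$ has {\it weight} $w$ if it is multiplied by $h^w$ under a rescaling $X_i\to hX_i$. Thus $s$ has weight 1 and $K$ has weight 2. The covariant derivatives $\nabla_if=X_if-w\gamma(X_i)f$ have weight $w+1$, and
\begin{equation}\label{comm}
\nabla_1+\nabla_2+\nabla_3=0,\qquad
[\nabla_1,\nabla_2]f=[\nabla_2,\nabla_3]f=[\nabla_3,\nabla_1]f=wKf .
\end{equation}

\begin{proposition}\label{finite}
There is a universal monic polynomial $\Phi(s)$, whose coefficients are polynomials in $K^{-1}$, $K$ and the covariant derivatives of $K$ of order at most $5$, with the following property. If $C^s$ is flat, then $\Phi(s)=0$ at every point where $K\ne0$.
\end{proposition}

\noindent This is a version of Bol's theorem that a non-hexagonal 3-web has finitely many linearizations \cite{Bol}; compare \cite{GMS,GL,Ag}. The unknown $s$ and the prolongation scheme below follow Grifone, Muzsnay and Saab \cite{GMS}. We include a proof because we need only the leading terms, and these can be found by hand.

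\medskip
\centerline{\bf Proof:}
\medskip

Put $\delta_1=\nabla_2-\nabla_3$, $\delta_2=\nabla_3-\nabla_1$, $\delta_3=\nabla_1-\nabla_2$ and
$$
s_i=\nabla_is,\qquad b_i=\delta_is,\qquad \kappa_i=\delta_iK .
$$
Each of these triples has zero sum, and $b_1=s_1+2s_2$, $b_2=-2s_1-s_2$.

Choose the coordinates and the scaling so that $X_1=\partial_t$ and $X_2=e^\phi\partial_x$. Then $\gamma=\phi_tdt$ and $K=e^\phi\phi_{tx}$, and the connection $\nabla^0+s\beta$ has
$$
\omega_{11}=(\phi_t+s)dt,\qquad \omega_{22}=(se^{-\phi}-\phi_x)dx,\qquad \omega_{12}=\omega_{21}=0 .
$$
Hence $\rho_{11}=-e^{-\phi}(K+s_2)$ and $\rho_{22}=e^{-\phi}(s_1-K)$, so that $\pi_1=e^{-\phi}(K+b_1)dx$ and $\pi_2=-e^{-\phi}(K+b_2)dt$. Equations (\ref{cotton}) take the covariant form
\begin{equation}\label{E}
\nabla_i(K+b_i)=s(K+b_i),\qquad i=1,2.
\end{equation}
By (\ref{comm}), $\nabla_1b_1=\nabla_3s_3-\nabla_2s_2+Ks$ and $3\nabla_1K=\kappa_3-\kappa_2$, and similarly after cyclic permutations. Therefore (\ref{E}) says that
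\begin{equation}\label{T}
T=3\nabla_is_i+3ss_i+\kappa_i
\end{equation}
is the same for $i=1,2,3$. In particular, (\ref{E}) also holds for $i=3$.

The identity $\delta_1^2=2\nabla_2^2+2\nabla_3^2-\nabla_1^2$, its cyclic analogues and (\ref{T}) give $\delta_i(K+b_i)=T+3ss_i+2\kappa_i$. Apply $\delta_i$ to (\ref{E}), using $[\nabla_i,\delta_i]=4K$ on quantities of weight 2:
$$
\nabla_i(T+3ss_i+2\kappa_i)=(b_i+4K)(b_i+K)+s(T+3ss_i+2\kappa_i).
$$
With $Q_i=b_i^2-3s_i^2$ and (\ref{T}), this becomes
\begin{equation}\label{dT}
\nabla_i(T-2s^3)=Q_i+5Kb_i+4K^2+3s\kappa_i-2\nabla_i\kappa_i .
\end{equation}
From $\nabla_1s_2+\nabla_2s_1=\nabla_3s_3-\nabla_1s_1-\nabla_2s_2$ and (\ref{T}) we get
$$
\nabla_1b_2-\nabla_2b_1=-\sum_i\nabla_is_i=-T,\qquad
\nabla_1Q_2-\nabla_2Q_1=4\sum_ib_i\nabla_is_i=4(s_1\kappa_2-s_2\kappa_1).
$$
The compatibility condition $[\nabla_1,\nabla_2](T-2s^3)=3K(T-2s^3)$ of (\ref{dT}) is therefore
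\begin{equation}\label{compat}
\begin{split}
K(8T-6s^3)={}&12(s_1\kappa_2-s_2\kappa_1)+3s(\nabla_1\kappa_2-\nabla_2\kappa_1)\\
&+8K(\nabla_1K-\nabla_2K)-2(\nabla_1\nabla_2\kappa_2-\nabla_2\nabla_1\kappa_1).
\end{split}
\end{equation}

Assume $K\neq0$, and set $\deg s=1$, $\deg s_i=2$. Let $O(m)$ denote any universal polynomial in $s,s_1,s_2$ of degree at most $m$, with coefficients polynomial in $K^{\pm1}$ and the covariant derivatives of $K$. By (\ref{compat}), (\ref{T}) and (\ref{E}),
$$
T=\tfrac34s^3+O(2),\qquad \nabla_is_i=\tfrac14s^3-ss_i+O(2),\qquad \nabla_ib_i=sb_i+O(2).
$$
The last two relations determine all $\nabla_is_j$, so $\nabla_iO(m)=O(m+1)$. Differentiating the first relation and comparing with (\ref{dT}), we find
\begin{equation}\label{Y}
Y_i:=4Q_i+15s^2s_i=O(3).
\end{equation}
Put $\Sigma=\sum s_i^2$, so that $\sum b_i^2=3\Sigma$. Then
$$
\sum_i\nabla_iQ_i=12s\Sigma+O(4),\qquad \sum_i\nabla_i(s^2s_i)=2s\Sigma+\tfrac34s^5+O(4).
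$$
Applying $\nabla_i$ to (\ref{Y}) and summing over $i$ gives
\begin{equation}\label{Z}
Z:=s\left(78\Sigma+\tfrac{45}4s^4\right)=O(4).
\end{equation}
The derivatives of $K$ in (\ref{compat}), (\ref{Y}), (\ref{Z}) have order at most $3$, $4$, $5$ respectively.

The polynomials $Y_i$ and $Z$ are homogeneous of degrees 4 and 5. We claim that their only common complex zero is $s=s_1=s_2=0$. Indeed,
$$
Y_1-Y_2=3(s_1-s_2)(8s_3+5s^2),
$$
and cyclically. If the $s_i$ are all equal, they vanish. Otherwise one of them, say $s_1$, differs from both others, and then $s_2=s_3=-\frac58s^2$ and $s_1=\frac54s^2$. So $\Sigma=0$ or $\Sigma=\frac{75}{32}s^4$. In both cases $Z=0$ forces $s=0$, and hence $s_i=0$.

By the Nullstellensatz, the ideal $(Y_1,Y_2,Y_3,Z)\subset\mathbb Q[s,s_1,s_2]$ contains all monomials of sufficiently large degree. Let $\mathcal K$ be the ring of polynomials in $K^{\pm1}$ and the derivatives of $K$ of order at most 5, all regarded as indeterminates. Modulo (\ref{Y}) and (\ref{Z}), every monomial of large degree is a $\mathcal K$-linear combination of monomials of lower degree. The quotient of $\mathcal K[s,s_1,s_2]$ by these relations is thus a finitely generated $\mathcal K$-module, and so $s$ is integral over $\mathcal K$.

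\hfill$\Box$

\section{$n\times n$ systems with linearizable characteristics ($n\ge3$)}

We can now state the main result.

\begin{theorem}\label{main}
Let system (\ref{sys}) be strictly hyperbolic, and let $I$ be any set of three or more of its characteristic families. The following conditions are equivalent:

\medskip
\noindent (a) The web $\mathcal W_I$ is linearizable on every solution.

\noindent (a$'$) Each 3-subweb of $\mathcal W_I$ is linearizable on every solution.

\noindent (b) Near each point of $U$ there is a reciprocal transformation after which the characteristics of all families $i\in I$ are straight lines on every solution.

\noindent (c) The characteristic speeds have the following two properties.
\begin{itemize}
\item There are functions $p_k,q_k$ on $U$, $k=1,\dots,n$, necessarily unique, such that
\begin{equation}\label{pq}
a_{ik}=p_k\lambda^i+q_k\qquad\mbox{whenever } i\in I,\ \lambda^k\ne\lambda^i .
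\end{equation}
\item The 1-forms
\begin{equation}\label{omega}
\omega_{11}=\sum_k p_k\lambda^k\ell^k,\quad \omega_{12}=\sum_k q_k\lambda^k\ell^k,\quad
\omega_{21}=\sum_k p_k\ell^k,\quad \omega_{22}=\sum_k q_k\ell^k
\end{equation}
satisfy the $gl(2)$ structure equations
\begin{equation}\label{structure}
\Omega_{ab}:=d\omega_{ab}-\sum_{c=1}^2\omega_{ac}\wedge\omega_{cb}=0 .
\end{equation}
\end{itemize}
\end{theorem}

\noindent For systems (\ref{diag}) and $I=\{1,\dots,n\}$, the forms (\ref{omega}) and the equivalence of (b) and (c) are due to \cite{AFN}. Step 2 below adapts their argument.

\medskip
\centerline{\bf Proof:}
\medskip

With a view to Section \ref{multiple}, we assume only that the system is hyperbolic, and introduce one more condition:

\medskip
\noindent{\it (c$'$) Relations (\ref{pq}) are solvable, and $\Omega_{ab}(r_j,r_k)=0$ whenever $\lambda^j\ne\lambda^k$.}
\medskip

\noindent We shall prove that (b) $\Leftrightarrow$ (c) and that (a) $\Leftrightarrow$ (a$'$) $\Leftrightarrow$ (c$'$). This suffices, since (c$'$) and (c) coincide for strictly hyperbolic systems. For each $k$ there are at least two indices $i\in I$ with $\lambda^i\ne\lambda^k$. Hence $p_k,q_k$ are unique and smooth whenever they exist.

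\medskip
\noindent{\bf Step 1: jets of solutions.} Put $z^k_1=\ell^k(u_x)$ and $z^k_{m+1}=\partial_xz^k_m$, and say that $z^k_m$ has order $m$. The variables $u$ and $z^k_m$, $m\le N$, are coordinates on the space $J^N$ of $N$-jets of Cauchy data. Every point of $J^N$ is the jet of a solution, because the Cauchy problem for a hyperbolic system is locally solvable \cite{RY}.

On solutions, $\ell^k=z^k_1\theta^k$ with $\theta^k=dx+\lambda^kdt$. Since $\partial_tz_1^k=\partial_x(\lambda^kz^k_1)+d\ell^k(u_t,u_x)$, we have
\begin{equation}\label{Dt}
\partial_tz^k_m=\lambda^kz^k_{m+1}+\dots,
\end{equation}
where the dots stand for a polynomial in the $z$'s of order at most $m$, with coefficients depending on $u$. Also,
\begin{equation}\label{V}
V_i(\lambda^i)=\sum_k(\lambda^k-\lambda^i)(r_k\lambda^i)z^k_1 .
\end{equation}
So the $i$-th characteristics are straight on all solutions if and only if $r_k\lambda^i=0$ whenever $\lambda^k\ne\lambda^i$.

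\medskip
\noindent{\bf Step 2: (b) $\Leftrightarrow$ (c).} Given a reciprocal transformation, define $p_k,q_k$ by $r_kB=p_kA+q_kB$ and $r_kN=p_kM+q_kN$, and define $\omega_{ab}$ by (\ref{omega}). By (\ref{cons}), both pairs $(A,B)$ and $(M,N)$ solve the linear system
\begin{equation}\label{frob}
dA=A\omega_{11}+B\omega_{12},\qquad dB=A\omega_{21}+B\omega_{22}.
\end{equation}
As these solutions are independent, (\ref{structure}) holds.

Conversely, suppose that forms (\ref{omega}) satisfy (\ref{structure}). By the Frobenius theorem, (\ref{frob}) has solutions with $(A,B)=(0,1)$ and $(M,N)=(1,0)$ at a given point. They satisfy (\ref{cons}), and so define a reciprocal transformation near that point.

In both situations, differentiating (\ref{newspeed}) gives, for all $i$ and $k$,
\begin{equation}\label{dspeed}
r_k\tilde\lambda^i=\frac{BM-AN}{(M-\lambda^iN)^2}\Big(r_k\lambda^i-(\lambda^k-\lambda^i)(p_k\lambda^i+q_k)\Big).
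\end{equation}
By Step 1, the transformed characteristics of the families $i\in I$ are straight on all solutions exactly when (\ref{pq}) holds.

\medskip
\noindent{\bf Step 3: the connection on a solution.} Suppose that (\ref{pq}) holds. Pulled back to a solution, the forms (\ref{omega}) define a connection (\ref{conn}). It is torsion-free because $\omega_{1b}(\partial_x)=\omega_{2b}(\partial_t)$, and its cubic is
$$
\widehat C(\lambda)=\sum_kz^k_1(\lambda-\lambda^k)^2(p_k\lambda+q_k).
$$
By (\ref{pq}) and (\ref{V}), $\widehat C$ satisfies (\ref{geod}) for $i\in I$. We claim that {\it $\widehat C$ is flat on every solution if and only if (c$'$) holds.}

The curvature of the connection is
$$
\rho_{ab}=\sum_{j<k}(\lambda^j-\lambda^k)\,\Omega_{ab}(r_j,r_k)\,z^j_1z^k_1 .
$$
It vanishes under (c$'$), and then $\widehat C$ is flat. For the converse, write $\pi_a=\sum_{j<k}z^j_1z^k_1\pi_a^{jk}$, where the $\pi_a^{jk}$ are combinations of $dt,dx$ with coefficients depending on $u$. By (\ref{Dt}), the terms of order 2 in (\ref{cotton}) are
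$$
\sum_{j<k}\big(z^j_2z^k_1\,\theta^j+z^j_1z^k_2\,\theta^k\big)\wedge\pi_a^{jk}.
$$
If (\ref{cotton}) holds on all solutions, then $\theta^j\wedge\pi^{jk}_a=\theta^k\wedge\pi^{jk}_a=0$. For $\lambda^j\ne\lambda^k$ the forms $\theta^j,\theta^k$ are independent. So $\pi_1^{jk}=\pi_2^{jk}=0$, and hence $\Omega_{ab}(r_j,r_k)=0$. This proves the claim.

In particular (c$'$) $\Rightarrow$ (a), while (a) $\Rightarrow$ (a$'$) is trivial. It remains to prove (a$'$) $\Rightarrow$ (c$'$). In Steps 4 and 5 the set $I$ is a triple, say $\{1,2,3\}$.

\medskip
\noindent{\bf Step 4: linearizations that depend on a finite jet.} Let $\mathcal B\subset J^9$ be an open coordinate box with projection $U'\subset U$. Let $C$ be a cubic whose coefficients are smooth functions on $\mathcal B$ of order at most 7. Suppose that (\ref{geod}) and $L[C]=0$ hold identically on $\mathcal B$, where $t$- and $x$-derivatives are total derivatives by virtue of the system. We claim:

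\medskip
\noindent{\it Condition (c$'$) holds on $U'$, and $C=\widehat C+C_*$, where the coefficients of $C_*$ depend on $u$ only. Moreover, for every $\tau\in\mathbb R$ the cubic $\widehat C+\tau C_*$ is flat on all solutions with values in $U'$.}
\medskip

Suppose that $C$ has order at most $N$, where $1\le N\le7$. Fix $k$, and write
$$
C_k=\frac{\partial C}{\partial z^k_N}=\dot E\lambda^3+3\dot F\lambda^2+3\dot G\lambda+\dot H,\qquad \mu=\lambda^k .
$$
By (\ref{Dt}), $L_1$ and $L_2$ are affine in $z^k_{N+2}$, with respective coefficients
$$
\dot F\mu^2+2\dot G\mu+\dot H=C_k(\mu)-\tfrac{\mu}{3}C_k'(\mu),\qquad
\dot E\mu^2+2\dot F\mu+\dot G=\tfrac13C_k'(\mu).
$$
Both must vanish. Thus $C_k$ is divisible by $(\lambda-\lambda^k)^2$.

If $N\ge2$, differentiate (\ref{geod}) with respect to $z^k_N$. Its right-hand side (\ref{V}) has order 1, so $C_k(\lambda^i)=0$ for $i=1,2,3$. Then $C_k$ has at least four roots counted with multiplicity, and so $C_k=0$. This holds for all $k$, so the order of $C$ drops. By induction we may take $N=1$.

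For $N=1$, write $C_k=(\lambda-\lambda^k)^2(p_k\lambda+q_k)$. Differentiating (\ref{geod}) with respect to $z_1^k$ now gives exactly (\ref{pq}). Hence $p_k,q_k$ depend on $u$ only, and $C=\widehat C+C_*(u)$.

It follows that $L[C]$ is a polynomial in the $z$'s. It vanishes on $\mathcal B$, and therefore on all jets over $U'$. If $u(t,x)$ is a solution, so is $u(t/\tau,x/\tau)$ for $\tau\ne0$. Take the flat cubic $\widehat C+C_*$ on the latter solution and pull it back by the dilation $(t,x)\mapsto(\tau t,\tau x)$. The result is the flat cubic $\widehat C+\tau C_*$ on the former. By continuity, $L[\widehat C+\tau C_*]=0$ for $\tau=0$ as well, and Step 3 gives (c$'$) on $U'$.

\medskip
\noindent{\bf Step 5: generic jets.} On a solution, take
$$
X_1=(\lambda^2-\lambda^3)V_1,\qquad X_2=(\lambda^3-\lambda^1)V_2,\qquad X_3=(\lambda^1-\lambda^2)V_3 .
$$
These fields have zero sum. With this choice, $\Pi$, $C^0$ and $K$ are smooth functions of the jet of $u$, of orders at most $0$, $1$ and $2$. Where $K\ne0$, the coefficients of the polynomial $\Phi$ of Proposition \ref{finite} are smooth functions of order at most 7.

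Call a point of $J^9$ {\it generic} if it lies in an open box $\mathcal B$ of one of two types:
\begin{itemize}
\item[(i)] $K$ vanishes identically on $\mathcal B$;
\item[(ii)] $K$ vanishes nowhere on $\mathcal B$, the distinct real roots of $\Phi$ are smooth functions $\sigma_1<\dots<\sigma_m$ on $\mathcal B$ (possibly $m=0$), and each $L[C^{\sigma_a}]$ vanishes either identically or nowhere on $\mathcal B$.
\end{itemize}
Generic points form an open dense set. To see this, take an open set on which $K\not\equiv0$, and shrink it so that $K$ vanishes nowhere. The number of distinct complex roots of $\Phi$ is lower semicontinuous and bounded, so after shrinking again it is constant. Then the multiplicities are locally constant, and real roots stay real. A root of multiplicity $\nu$ is a simple root of $\partial_s^{\nu-1}\Phi$, hence smooth. Finally, shrink once more for each of the finitely many continuous functions $L[C^{\sigma_a}]$.

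Suppose that the web of some solution is linearizable near a point $P$ at which its 9-jet is generic. We claim that {\it (c$'$) holds near $u(P)$.}

In case (i), the Chern connection has zero curvature wherever the jet of a solution lies in $\mathcal B$. So $L[C^0]=0$ on $\mathcal B$, and Step 4 applies to $C^0$.

In case (ii), let $C^s$ be a flat cubic near $P$. By Proposition \ref{finite}, the continuous function $s$ is a root of $\Phi$. Near $P$ it therefore coincides with one of the $\sigma_a$, evaluated on the jet of the solution. Then $L[C^{\sigma_a}]$ vanishes at one point of $\mathcal B$, and hence on all of $\mathcal B$. Step 4 applies to $C^{\sigma_a}$.

\medskip
\noindent{\bf Step 6: (a$'$) $\Rightarrow$ (c$'$).} First let $I$ be a triple. Every generic jet belongs to a solution, so by Step 5 condition (c$'$) holds on an open dense subset of $U$. For each $k$, two of the relations (\ref{pq}) define $p_k,q_k$ smoothly on all of $U$. The remaining equations in (c$'$) extend by continuity.

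Now let $I$ be arbitrary, and fix $k$. By the case of triples, any three of the points $(\lambda^i,a_{ik})$, where $i\in I$ and $\lambda^i\ne\lambda^k$, are collinear. Hence all of them are collinear, which is (\ref{pq}). By uniqueness, the forms (\ref{omega}) for $I$ are those for any triple in $I$. So they satisfy the second half of (c$'$) as well.

\hfill$\Box$

\bigskip
\noindent{\bf Remark.} The implication (a$'$) $\Rightarrow$ (a) has no analogue for an individual web. Bol's 5-web is not linearizable, although all its 3-subwebs are hexagonal \cite{BB}.

\bigskip

The proof also gives a uniqueness statement.

\begin{proposition}\label{unique}
Let $I$ be a triple. Suppose that on some solution $\mathcal W_I$ is linearizable near a point $P$ at which the 9-jet is generic and $K\ne0$. Then the linearization near $P$ is unique up to projective transformations, and its cubic is $\widehat C$.
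\end{proposition}

\centerline{\bf Proof:}
\medskip

By Steps 4 and 5, any flat cubic satisfying (\ref{geod}) has the form $\widehat C+C_*$ near $P$. All the cubics $\widehat C+\tau C_*$ are flat and satisfy (\ref{geod}). By Proposition \ref{finite} they take only finitely many values at each point near $P$. Hence $C_*=0$ there.

\hfill$\Box$

\section{$3\times3$ systems and normal forms}

For a strictly hyperbolic system with $n=3$, relations (\ref{pq}) are two equations for each pair $p_k,q_k$, and are always solvable:
$$
p_k=\frac{a_{ik}-a_{jk}}{\lambda^i-\lambda^j},\qquad q_k=\frac{\lambda^ia_{jk}-\lambda^ja_{ik}}{\lambda^i-\lambda^j},\qquad \{i,j,k\}=\{1,2,3\}.
$$
The following statement is the conjecture of \cite{AFN}.

\begin{corollary}\label{conj}
For a strictly hyperbolic three-component system (\ref{diag}) the following conditions are equivalent:

\medskip
\noindent (a) The characteristic 3-web is linearizable on every solution.

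\noindent (b) The system is reciprocally related to three uncoupled Hopf equations.

\noindent (c) The forms (\ref{omega}), with $\ell^k=dR^k$, satisfy (\ref{structure}).

\medskip
\noindent Every such system is semi-Hamiltonian.
\end{corollary}

\centerline{\bf Proof:}
\medskip

Apply Theorem \ref{main} with $r_k=\partial/\partial R^k$. By (\ref{V}), the transformed characteristics are straight on all solutions if and only if each $\tilde\lambda^i$ depends on $R^i$ alone. Uncoupled equations have $a_{ik}=0$, so they are semi-Hamiltonian, and this property is reciprocally invariant.

\hfill$\Box$

\bigskip

Without Riemann invariants the classification is as follows.

\begin{corollary}\label{normal}
Let a strictly hyperbolic system (\ref{sys}) with $n\ge3$ have a linearizable characteristic web on every solution. Near each point of an open dense subset of $U$, and after renumbering, it is reciprocally related to a system
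\begin{equation}\label{nf}
R^i_t=R^iR^i_x\quad(i\le m),\qquad \ell^k(u_t)=c^k\,\ell^k(u_x)\quad(k>m).
\end{equation}
Here the $c^k$ are constants, $dR^1,\dots,dR^m,\ell^{m+1},\dots,\ell^n$ is a coframe, and $m$ is the number of fields that are genuinely nonlinear near the point. Conversely, system (\ref{nf}) has straight characteristics for every such coframe.

If all fields are genuinely nonlinear, the normal form holds near every point with $m=n$. In that case the system has Riemann invariants and is semi-Hamiltonian.
\end{corollary}

\centerline{\bf Proof:}
\medskip

After the transformation of Theorem \ref{main}(b) we have $d\tilde\lambda^i=(r_i\tilde\lambda^i)\ell^i$. By (\ref{dspeed}), $r_i\tilde\lambda^i$ is a nonzero multiple of $r_i\lambda^i$. Near each point of an open dense set, each $r_i\lambda^i$ vanishes either nowhere or identically. In the first case $R^i=\tilde\lambda^i$ is a Riemann invariant, and in the second $\tilde\lambda^i$ is constant. The converse follows from (\ref{V}).

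\hfill$\Box$

\bigskip
\noindent{\bf Remark.} For $m=0$ the normal form has constant speeds. Reduction to constant speeds was known for linearly degenerate Hamiltonian $3\times3$ systems without Riemann invariants \cite{Fer4}.

\bigskip
\noindent{\bf Example.} The equations of gas dynamics in Lagrangian coordinates can be written as
$$
P_t=c^2w_x,\qquad w_t=P_x,\qquad S_t=0,
$$
where $P,w,S$ are the pressure, velocity and entropy, and $c=c(P,S)>0$. Here
$$
\lambda^\pm=\pm c,\quad \lambda^0=0,\qquad \ell^\pm=\tfrac12(dP\pm c\,dw),\quad \ell^0=dS .
$$
With $h=c_P/(2c)$, relations (\ref{pq}) give $p_\pm=\pm h/c$, $q_\pm=p_0=0$ and $q_0=-c_S/c$. Hence
$$
\omega_{11}=h\,dP,\qquad\omega_{12}=0,\qquad\omega_{21}=h\,dw,\qquad\omega_{22}=-\frac{c_S}{c}\,dS .
$$
Equations (\ref{structure}) reduce to $h_S=0$, $h_P=-h^2$ and $hc_S=0$. So the web of sound characteristics and particle paths is linearizable on every flow if and only if, locally,
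$$
c=c(S)\qquad\mbox{or}\qquad c=c_0(P-P_0)^2,\quad c_0,P_0=const .
$$
In the first case $\ell^\pm\wedge d\ell^\pm\neq0$ wherever $c'(S)\ne0$. Thus linearizability of the characteristic webs does not by itself imply the existence of Riemann invariants.

\section{Systems with multiple characteristic speeds}\label{multiple}

We call system (\ref{sys}) {\it conservative} if, in suitable coordinates $u$, the matrix $v$ is the Jacobian matrix of a flux $f(u)$.

\begin{theorem}\label{mult}
For every hyperbolic system (\ref{sys}) one has (a) $\Leftrightarrow$ (a$'$) $\Leftrightarrow$ (c$'$) and (b) $\Leftrightarrow$ (c). If the system is conservative, all five conditions are equivalent.
\end{theorem}

\centerline{\bf Proof:}
\medskip

The first assertion was established in the proof of Theorem \ref{main}. For the second, assume (c$'$), and let $\lambda^j=\lambda^k=\mu$ with $j\ne k$. We must show that $\Omega_{ab}(r_j,r_k)=0$.

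The symmetry of the second derivatives of $f$ gives
$$
(v-\mu)[r_j,r_k]=(r_j\mu)r_k-(r_k\mu)r_j .
$$
The kernel and the image of $v-\mu$ intersect trivially, so both sides vanish. Thus the eigendistribution of $\mu$ is integrable, and $\mu$ is constant on its leaves. (This is a theorem of Boillat \cite{Boi}.)

Regard (\ref{conn}), with the forms (\ref{omega}), as a connection on the trivial bundle over $U$ spanned by $\partial_t,\partial_x$. Its curvature is $(\Omega_{ab})$. For any function $\lambda(u)$,
$$
\nabla_{r_k}(\partial_t-\lambda\partial_x)=(\lambda^k-\lambda)(p_k\partial_t+q_k\partial_x)-(r_k\lambda)\partial_x .
$$
Restrict the connection to a leaf. The section $\partial_t-\mu\partial_x$ is then parallel. Moreover, for $i\in I$ and $r_k$ tangent to the leaf, $\nabla_{r_k}V_i=(\mu-\lambda^i)p_kV_i$: for $\lambda^i\ne\mu$ this is (\ref{pq}), and for $\lambda^i=\mu$ both sides vanish. So the curvature operator $\Omega(r_j,r_k)$ preserves three distinct lines, and is therefore scalar. It also has a nonzero kernel, and hence is zero.

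\hfill$\Box$

\bigskip
\noindent{\bf Example.} For non-conservative systems with multiple speeds, (a) does not imply (b). Consider
$$
R^1_t=R^1R^1_x,\qquad R^2_t=R^1R^2_x,\qquad R^3_t=R^2R^3_x,\qquad R^4_t=0
$$
on a domain where $R^1,R^2,0$ are distinct, and take $I=\{1,3,4\}$. Relations (\ref{pq}) hold with
$$
p_2=\frac1{R^2(R^1-R^2)}
$$
and with all other $p_k,q_k$ equal to zero. All the $\omega_{ab}$ are multiples of $dR^2$ with coefficients depending on $R^1,R^2$, so all the $\Omega_{ab}$ are multiples of $dR^1\wedge dR^2$. Since $\lambda^1=\lambda^2$, condition (c$'$) holds, and the characteristic 3-web is linearizable on every solution. However, $\Omega_{21}=dp_2\wedge dR^2\ne0$, so no reciprocal transformation straightens the characteristics.

\section{Concluding remarks}

The characteristic 3-web of a single solution does not single out a projective connection in the way a 4-web does. Step 4 explains why the system as a whole does so. The dependence of the connection on the $k$-th wave must have a double root at $\lambda^k$, and this supplies the missing condition.

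Gronwall's conjecture \cite{Gn} asserts that a non-hexagonal 3-web has at most one linearization up to projective transformations. It is neither used nor proved here. Proposition \ref{unique} confirms it for characteristic webs at generic jets. Every linear 3-web is locally the characteristic web of a solution of three Hopf equations, so removing the genericity assumption would amount to the full conjecture. For uniqueness results on individual webs see \cite{Ag} and the references there.

\end{document}
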